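# Aging of asymmetric spin glass dynamics via the Principle of Conditioning

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove arcsine aging for Bouchaud's dynamics with a fixed asymmetry parameter $a\in(0,1/2)$ in spin glasses with correlated energies. For these dynamics the sequence of visited states depends on the disorder. The clock process converges to a stable subordinator whose index is determined by the free energy, and the window of exponential time scales is optimal up to its endpoints.

For the Edwards–Anderson model the result holds in every dimension, at every temperature and for every such $a$. For the Sherrington–Kirkpatrick and mixed $p$-spin models it holds at every inverse temperature $\beta$, provided that Glauber dynamics at inverse temperature $2a\beta$ relaxes in subexponential time. This is always the case when $a$ is below a positive threshold.

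The stable limit comes from the Principle of Conditioning for conditional characteristic functions. A Hardy-type inequality on the deep part of the landscape takes the place of operator uniform integrability.

*MSC 2020:* 60F05, 60J27, 60K37, 82C44.

## 1 Introduction

The starting point of this paper is a question left open by Ben Arous, Bovier and Černý [5]. They proved that the random hopping time dynamics of the $p$-spin model, $p\ge3$, ages according to the arcsine law on a range of exponential time scales. That dynamics is a time change of simple random walk, so its trajectory ignores the energies. They asked whether the result survives when the trajectory is biased by the landscape.

A standard way to introduce this bias is Bouchaud's family of jump rates [23],
$$w(\sigma,\sigma')=N^{-1}\exp\big(-\beta(1-a)H(\sigma)+\beta aH(\sigma')\big),\tag{1.1}$$
where $\sigma,\sigma'$ are neighbours in $\{-1,1\}^N$. The value $a=0$ gives random hopping. The value $a=1/2$ gives a Glauber dynamics whose rates depend only on energy differences.

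For $a=0$, Bovier and Gayrard [9] obtained quenched versions of [5], using the limit theorem of Durrett and Resnick [13]. Ben Arous and Gün [6] treated the Sherrington–Kirkpatrick (SK) model on subexponential scales, and Cortines, Louidor, Ma and Svejda [12] treated a logarithmically correlated landscape. For biased trajectories, Mathieu and Mourrat [20] proved aging in the Random Energy Model with an asymmetry tending to zero with $N$. Černý and Wassmer [10] and Gayrard [18] did so for its Metropolis dynamics, and Barlow and Černý [4] studied the analogue of (1.1) on $\mathbb Z^d$. These last four works rely on independent energies. We know of no published aging theorem for (1.1) with $a>0$ in the SK, $p$-spin or Edwards–Anderson model.

We prove such a theorem for fixed $a\in(0,1/2)$. Theorem 3.1 gives the stable limit and the arcsine law under four deterministic conditions on the landscape. Theorem 3.2 shows that its range of time scales cannot be enlarged, except possibly at the endpoints. Section 2 contains the definitions, Section 3 the statements and Section 5 the proofs.

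The method comes from El Machkouri, Jakubowski and Volný [15]. Their version of the Principle of Conditioning, recalled in the Appendix, reduces a stable limit theorem for a Markov chain with a spectral gap to two facts. The summands must have the right tails, and the one-step conditional characteristic function $\varphi$ must satisfy $n\,\mathbb E|1-\varphi|^2\to0$. In [15] the first fact is an assumption, and the second follows from uniform integrability of the transition operator in the sense of Wu [26].

Here both facts have to be proved. The tails come from a ratio limit theorem for the energy, valid at all temperatures (Proposition 5.2). The $L^2$ estimate comes from a Hardy-type inequality (Proposition 5.3) combined with a variational formula (Proposition 5.4). Neither step uses independence of the energies.

Section 4 verifies the four conditions for mixed $p$-spin models and for the Edwards–Anderson model.

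## 2 Preliminaries

### 2.1 The landscape

Let $\pi$ be the uniform measure on $\Sigma=\{-1,1\}^N$ and let $H=H_N:\Sigma\to\mathbb R$. Traps are the high values of $H$. The overlap is $R(\sigma,\sigma')=N^{-1}\sum_i\sigma_i\sigma_i'$. Put
$$Z_b=\pi(e^{bH}),\qquad G_b=Z_b^{-1}e^{bH}\pi,\qquad F_N(b)=N^{-1}\log Z_b .$$
Write $\sigma^i$ for $\sigma$ with spin $i$ flipped, and $\nabla_if(\sigma)=f(\sigma^i)-f(\sigma)$. Set
$$\Delta_i=\nabla_iH,\qquad \Delta_{ij}=\nabla_i\nabla_jH\ \ (i\ne j),\qquad \Delta_{ii}=0,\qquad \rho_\sigma=N^{-1}\sum_i\delta_{\Delta_i(\sigma)} .$$

### 2.2 The dynamics

Fix $0<\beta_0<\beta$ and put $\beta_1=\beta-\beta_0$ and $\mu=G_{\beta_0}$. Let $c$ be a continuous function such that
$$c(x)=e^{\beta_0x}c(-x)\quad(x\in\mathbb R),\qquad \frac{e^{\beta_0x}}{1+e^{\beta_0x}}\le c(x)\le1\quad(x\le0).$$
We study the chain $X$ that starts from $\mu$ and jumps from $\sigma$ to $\sigma^i$ at rate
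$$N^{-1}e^{-\beta_1H(\sigma)}c(\Delta_i(\sigma)).$$
It is reversible for $G_\beta$. The rates (1.1) correspond to $\beta_0=2a\beta$ and $c(x)=e^{\beta_0x/2}$. The heat-bath and Metropolis choices of $c$ are also allowed.

As in [10, 20], we represent $X$ as a time change of a faster chain. Let $Y$ be the stationary chain with generator $\mathcal Lf=N^{-1}\sum_ic(\Delta_i)\nabla_if$, reversible measure $\mu$ and semigroup $P_t$. Then
$$X(t)=Y_{A^{-1}(t)},\qquad A(u)=\int_0^ue^{\beta_1H(Y_s)}\,ds .$$
The process $A$ is the *clock*.

Let $\chi(x)=\min(1,\max(0,(1-x)/2))$ and $k=c\chi$. Since $\chi(x)+\chi(-x)=1$, the Dirichlet form of $Y$ is
$$\mathcal E(f)=\mu\Big(N^{-1}\sum_ik(\Delta_i)(\nabla_if)^2\Big).\tag{2.1}$$
The function $k$ is bounded and continuous, and it vanishes on $[1,\infty)$.

Although $c$ may be unbounded, the jumps of $Y$ that do not increase $H$ have total rate at most $1$. By reversibility, for $D=\{H\ge h\}$ and $\sigma\in D$,
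$$\text{the stationary rate of jumps from }D^c\text{ to }\sigma\text{ is at most }\mu(\sigma).\tag{2.2}$$

Let $t_{\rm rel}$ be the inverse spectral gap of $\mathcal L$ for the heat-bath choice $c(x)=e^{\beta_0x}/(1+e^{\beta_0x})$. Every admissible $c$ dominates this one, so $\operatorname{Var}_\mu f\le t_{\rm rel}\,\mathcal E(f)$.

### 2.3 Conditions on the landscape

**(A1)** There is $K$ such that, for large $N$, all $\sigma$ and all $u\in[-1,1]^N$,
$$\sum_i\Delta_i^2\le KN,\qquad \sum_{i,j}\Delta_{ij}^2\le KN,\qquad \sum_j\Big|\sum_iu_i\Delta_{ij}\Big|\le KN .$$
Moreover, $\max_{\sigma,j}\sum_i\Delta_{ij}^2=o(N)$.

**(A2)** There is $\eta_0>0$ such that $\limsup_N\max_\sigma\rho_\sigma(U)\le1/2$ for every finite union $U$ of open intervals of total length less than $\eta_0$.

**(A3)** For all $b\ge0$, $F_N(b)$ has a finite limit $F(b)$. For all $b>0$, $E\in\partial F(b)=[F'_-(b),F'_+(b)]$ and $\eta>0$,
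$$N^{-1}\log G_b\big(|H/N-E|\le\eta\big)\to0 .$$

**(A4)** $N^{-1}\log t_{\rm rel}\to0$.

The second part of (A3) is automatic where $F$ is differentiable, since $H/N$ then concentrates at $F'(b)$ under $G_b$.

### 2.4 Stable limits

For $\alpha\in(0,1)$ let $S_\alpha$ be the subordinator with $\mathbb Ee^{-zS_\alpha(t)}=e^{-tz^\alpha}$, and let $\Theta$ be its inverse. The Dynkin–Lamperti law [7, Chapter III] states that
$$\mathbb P\big(\Theta(t)=\Theta(t+s)\big)=\operatorname{Asl}_\alpha\Big(\frac t{t+s}\Big),\qquad \operatorname{Asl}_\alpha(x)=\frac{\sin\pi\alpha}{\pi}\int_0^xu^{\alpha-1}(1-u)^{-\alpha}du.\tag{2.3}$$
We also use $\mathcal I(q)=\frac{1+q}2\log(1+q)+\frac{1-q}2\log(1-q)$. It increases from $0$ to $\log2$ on $[0,1]$, and $\pi(R(\sigma,\cdot)\ge q)\le e^{-N\mathcal I(q)}$.

## 3 Results

Below, $T_N$ is any sequence of time scales with $N^{-1}\log T_N\to\gamma$, and $\mathbb P$ is the law of the dynamics in a fixed landscape.

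**Theorem 3.1.** *Assume (A1)–(A4). Then $F$ is strictly convex on $(0,\infty)$. Suppose that*
$$\beta_1F'_+(\beta_0)<\gamma<\beta_1F'_-(\beta).\tag{3.1}$$
*Put $E=\gamma/\beta_1$, let $b\in(\beta_0,\beta)$ be the unique point with $E\in\partial F(b)$, and set*
$$\alpha=\frac{b-\beta_0}{\beta-\beta_0}.$$

**(i)** *There are numbers $r_N$, with $N^{-1}\log r_N\to(b-\beta_0)E-F(b)+F(\beta_0)>0$, such that $T_N^{-1}A(r_N\,\cdot)\to S_\alpha$ in finite-dimensional distributions.*

**(ii)** *The equation $\mathcal I(q_0)=bE-F(b)$ has a solution $q_0\in[0,1)$. For all $q\in(q_0,1)$ and $t,s>0$,*
$$\mathbb P\Big(R\big(X(tT_N),X((t+s)T_N)\big)\ge q\Big)\longrightarrow\operatorname{Asl}_\alpha\Big(\frac t{t+s}\Big).$$

Outside the closure of the window (3.1) the chain is either frozen or in equilibrium.

**Theorem 3.2.** *Assume (A1)–(A4).*

**(i)** *If $\gamma<\beta_1F'_-(\beta_0)$, then with probability tending to one $X$ makes no jump before time $T_N$.*

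**(ii)** *If $\gamma>\beta_1F'_+(\beta)$, then the total variation distance between the law of $X(T_N)$ and $G_\beta$ tends to zero.*

Let $\xi(x)=\sum_{p\ge2}\xi_px^p$ be a nonzero polynomial with $\xi_p\ge0$. The *mixed $p$-spin model* is the centred Gaussian landscape with covariance $N\xi(R(\sigma,\sigma'))$. The SK model is $\xi(x)=x^2/2$. Let $\mathcal B_\xi$ be the set of $\beta_0>0$ for which $N^{-1}\log t_{\rm rel}\to0$ in probability.

The relaxation time is polynomially bounded, with probability tending to one, for all sufficiently small $\beta_0$ [1, 3]. For the SK model this holds for $\beta_0<1/4$ [14]. Thus $\mathcal B_\xi$ always contains an interval $(0,\beta_\xi)$. Recent preprints prove rapid mixing of the SK model for $\beta_0<1/2$ [25] and polynomial mixing at $\beta_0=1$ [21].

**Corollary 3.3.** *In a mixed $p$-spin model, let $\beta>0$ and $a\in(0,1/2)$ satisfy $2a\beta\in\mathcal B_\xi$. Then, for almost every realization of the disorder, Theorems 3.1 and 3.2 apply to the dynamics (1.1).*

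The *Edwards–Anderson model* lives on the box $\{1,\dots,L\}^d$, with $N=L^d$ and $H(\sigma)=\sum_{i\sim j}J_{ij}\sigma_i\sigma_j$. We take the couplings on the edges of $\mathbb Z^d$ to be i.i.d., with a density and a finite second moment.

**Corollary 3.4.** *In the Edwards–Anderson model in any dimension $d\ge1$, for almost every realization of the couplings, Theorems 3.1 and 3.2 apply to the dynamics (1.1) for all $\beta>0$ and all $a\in(0,1/2)$.*

**Comments 3.5.**

1. For the SK model $F(b)=b^2/4$ when $b\le1$ [2]. So for $\gamma\le(1-2a)\beta/2$ in the window (3.1),
$$\alpha=\frac{2\gamma}{(1-2a)^2\beta^2}-\frac{2a}{1-2a}.$$
If $\beta>1$, the window continues into the spin glass phase, where $\alpha$ is given by the Parisi formula.
2. Differentiability of $F$ is not required. In particular, Corollary 3.4 does not depend on the unknown phase diagram of the Edwards–Anderson model.
3. We do not treat $a=1/2$, for which the window (3.1) is empty, nor the endpoints of the window. Mean-field models with $2a\beta\notin\mathcal B_\xi$ are also not covered. The initial law is $G_{2a\beta}$, so the results describe a quench from inverse temperature $2a\beta$ to $\beta$.

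## 4 Examples

### 4.1 Mixed $p$-spin models

We prove Corollary 3.3 by checking (A1)–(A4).

*Condition (A1).* For a set $S$ of indices write $\nabla_S=\prod_{i\in S}\nabla_i$. Since $\nabla_i^2=-2\nabla_i$, the covariance of $\nabla_SH(\sigma)$ and $\nabla_{S'}H(\sigma)$ is $(-2)^{|S\cap S'|}N$ times a finite difference of $\xi$ of order $|S\cup S'|$ and step $2/N$. It is therefore $O(N^{1-|S\cup S'|})$.

The absolute row sums of the covariance matrices of $(\Delta_i)$ and $(\Delta_{ij})_{i<j}$ are thus $O(1)$ and $O(1/N)$. For unit vectors $u,v$, the Gaussian variables $\sum u_i\Delta_i$ and $\sum u_i\Delta_{ij}v_j$ have variances $O(1)$ and $O(1/N)$.

Take a union bound over $\sigma$ and over $1/4$-nets of the sphere, of size at most $9^N$, and apply the Borel–Cantelli lemma. Almost surely, for large $N$ and all $\sigma$, we get $\sum\Delta_i^2\le CN$ and $\|(\Delta_{ij})\|_{\rm op}\le C$. This implies (A1).

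*Condition (A2).* We have $\operatorname{Var}\Delta_i\to4\xi'(1)>0$. For $i\ne j$ the covariance of $\Delta_i$ and $\Delta_j$ is a constant of order $1/N$, and it is nonnegative because $\xi$ is convex on $[0,1]$. So, conditionally on a common Gaussian shift, the $\Delta_i(\sigma)$ are i.i.d. with a uniformly bounded density.

The probability that $\rho_\sigma(U)>1/2$ for some $\sigma$ is then at most $4^N(C|U|)^{N/2}$. This is summable when $|U|$ is small. It suffices to consider the countably many $U$ with rational endpoints.

*Condition (A3).* The limit of the mean free energy exists, is given by the Parisi formula, and is differentiable in each coefficient of the Hamiltonian; see [24] and [22, Chapter 3]. It is a convex function of finitely many such coefficients, so $F$ is differentiable. Gaussian concentration gives almost sure convergence.

*Condition (A4).* Replacing $H$ by $H'$ changes $\log t_{\rm rel}$ by at most $4\beta_0\|H-H'\|_\infty$. So $\log t_{\rm rel}$ is an $O(\sqrt N)$-Lipschitz function of the Gaussian couplings. By concentration, convergence of $N^{-1}\log t_{\rm rel}$ in probability implies almost sure convergence. ∎

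### 4.2 The Edwards–Anderson model

We prove Corollary 3.4. Almost surely $\sum J_{ij}^2=O(N)$ and $\max J_{ij}^2=o(N)$. By the Cauchy–Schwarz inequality, every set $\mathcal S$ of edges of the box satisfies
$$\sum_{\mathcal S}|J_{ij}|\le C\sqrt{N|\mathcal S|}.\tag{4.1}$$

*Condition (A1)* follows at once, because $|\Delta_{ij}|=4|J_{ij}|$ for neighbours and $\Delta_{ij}=0$ otherwise.

*Condition (A2).* At an interior site, $\Delta_i(\sigma)$ is one of the $4^d$ sums $2\sum_{j\sim i}\pm J_{ij}$, each of which has a density. Apply the strong law of large numbers to the even and the odd sites. The fraction of sites at which one of these sums lies in $U$ converges, and the limit is below $1/2$ when $|U|$ is small.

*Condition (A3).* Tile the box by cubes of side $l$ and delete the edges between cubes. By (4.1) this changes $F_N(b)$ by $O(l^{-1/2})$. The strong law then shows that the free energy converges almost surely to a deterministic $F$. The same holds along any fixed increasing sequence of boxes whose sides all tend to infinity.

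Let $E\in\partial F(b)$. Choose points of differentiability $b'<b<b''$ and a rational $t\in(0,1)$ such that $tF'(b')+(1-t)F'(b'')$ is within $\eta/2$ of $E$. Cut the box by a hyperplane into parts of relative volumes $t+o(1)$ and $1-t+o(1)$. By (4.1) the cut edges contribute $o(N)$ to $H$. The first part has limiting free energy $F$, and so, by subtraction, has the second.

Consider the product of the Gibbs measures at $b'$ and $b''$ on the two parts. Under it, $|H/N-E|\le\eta$ with probability tending to one. The density of $G_b$ with respect to this product is at least $\exp(-CN(b''-b')-o(N))$. Letting $b',b''\to b$ proves (A3).

*Condition (A4).* We use the classical canonical path argument; see [19]. Order the sites lexicographically. By (4.1), the sum of $|J_{ij}|$ over the edges leaving any initial segment is at most some $W=o(N)$.

Exchanging an initial segment between two configurations is a bijection of $\Sigma^2$, and it changes their total energy by at most $4W$. Passing from one configuration to the other spin by spin therefore gives
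$$\operatorname{Var}_\mu f\le\tfrac N2e^{4\beta_0W}\sum_i\mu\big((\nabla_if)^2\big).$$
Since $|\Delta_i|\le\sqrt{KN}$, we obtain $t_{\rm rel}\le2N^2\exp(4\beta_0W+\beta_0\sqrt{KN})=e^{o(N)}$. ∎

## 5 Proofs

Throughout, (A1)–(A4) hold and $N$ is large. Constants $C$ do not depend on $N$.

### 5.1 Some auxiliary results

Let $\mathcal K$ be the compact space of probability measures on $\mathbb R$ with second moment at most $K$, equipped with the bounded Lipschitz metric. By (A1), $\rho_\sigma\in\mathcal K$ and
$$\max_{\sigma,j}\operatorname{dist}(\rho_\sigma,\rho_{\sigma^j})\le\frac2N+\max_{\sigma,j}\Big(\frac1N\sum_i\Delta_{ij}^2\Big)^{1/2}\to0.\tag{5.1}$$
Let $\mathcal K_\infty$ be the closed set of all subsequential limits of sequences $\rho_{\sigma_N}$. By (A2), each $\rho\in\mathcal K_\infty$ gives mass at most $1/2$ to every finite set. Its support is therefore uncountable and generates a dense subgroup of $\mathbb R$.

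For $b>0$, let $\mathcal K_b$ be the compact set of those $\rho\in\mathcal K_\infty$ for which $s_\rho(dx)=e^{bx/2}\rho(dx)$ is symmetric.

**Lemma 5.1.** *For every open set $O\supset\mathcal K_b$ there is $\eta>0$ such that $G_b(\rho_\sigma\notin O)\le e^{-\eta N}$.*

*Proof.* We use Chatterjee's method of exchangeable pairs [11]. Let $g\in C_c^2(\mathbb R)$ be odd, and put $\phi(x)=e^{bx/2}g(x)$ and $W=\sum_i\phi(\Delta_i)$. Taylor's formula and (A1) give
$$\sum_j|\nabla_jW|\le2N\|\phi\|_\infty+\sum_j\Big|\sum_i\phi'(\Delta_i)\Delta_{ij}\Big|+\|\phi''\|_\infty\sum_{i,j}\Delta_{ij}^2\le CN .$$
The weight $G_b(\sigma)\phi(\Delta_i(\sigma))$ changes sign when spin $i$ is flipped. Hence $\Lambda(\theta)=G_b(e^{\theta W})$ satisfies
$$|\Lambda'(\theta)|=\frac12\Big|\sum_iG_b\big(\phi(\Delta_i)\nabla_ie^{\theta W}\big)\Big|\le\frac{|\theta|}2\sum_iG_b\big(|\phi(\Delta_i)|\,|\nabla_iW|\,e^{\theta W}\big)\le CN|\theta|\Lambda(\theta).$$
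Here we used $|e^x-e^{x'}|\le\frac12|x-x'|(e^x+e^{x'})$. Thus $\Lambda(\theta)\le e^{CN\theta^2}$, and $G_b(|\rho_\sigma(\phi)|>\varepsilon)$ is exponentially small for each $\varepsilon>0$.

Every point of $\mathcal K\setminus O$ has a neighbourhood of one of two kinds. Either it contains no $\rho_\sigma$ for large $N$, or on it $|\rho(\phi)|>\varepsilon$ for some $\phi$ and $\varepsilon$ as above. Finitely many such neighbourhoods cover $\mathcal K\setminus O$. ∎

The next result says that the law of the energy is flat on the unit scale. Its proof combines an argument of Choquet–Deny type with the classical device of Pólya peaks.

**Proposition 5.2.** *Let $b>0$, $E\in\partial F(b)$ and $h_N/N\to E$. Put $g_N(j)=G_b(H-h_N\in[j,j+1))$ and $a_N=g_N(0)$.*

**(a)** *$a_N=e^{-o(N)}$.*

**(b)** *For every $\delta>0$ and large $N$, $g_N(j)\le a_Ne^{\delta|j|}$ for all $j\in\mathbb Z$.*

**(c)** *The measures $m_N=a_N^{-1}G_b\big((H-h_N,\rho_\sigma)\in\cdot\,\big)$ on $\mathbb R\times\mathcal K$ are vaguely relatively compact. Each limit has the form $dy\otimes m(d\rho)$, where $m$ is a probability measure on $\mathcal K_b$.*

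*Proof.* We first show that (c) holds for an arbitrary real sequence $h_N$, provided that (a) holds and the $m_N$ are bounded on compact sets. Let $m_\infty$ be a vague limit. By (a) and Lemma 5.1 it is carried by $\mathbb R\times\mathcal K_b$.

The weight $G_b(\sigma)e^{b\Delta_i(\sigma)/2}$ is invariant under flipping spin $i$. Together with (5.1), this gives, for $\Phi\in C_c(\mathbb R^2\times\mathcal K)$,
$$\int m_\infty(dy,d\rho)\int s_\rho(dx)\,\big[\Phi(y,y+x,\rho)-\Phi(y+x,y,\rho)\big]=0 .$$
Disintegrate $m_\infty=\tilde m(d\rho)\lambda_\rho(dy)$ and take $\Phi(y,y',\rho)=f(y)g(y'-y)\psi(\rho)$. Since $s_\rho$ is symmetric, for almost every $\rho$ and all $f,g\in C_c(\mathbb R)$,
$$\lambda_\rho(f)\,s_\rho(g)=\int s_\rho(dx)\,g(x)\,\lambda_\rho\big(f(\cdot-x)\big).$$
So $\lambda_\rho$ is invariant under translation by every point of the support of $\rho$. These points generate a dense subgroup, so $\lambda_\rho$ is a multiple of Lebesgue measure. Hence $m_\infty=dy\otimes m$, and $m(\mathcal K)=\lim m_N([0,1)\times\mathcal K)=1$.

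Now fix $\delta>0$ and let $j_N$ maximize $g_N(j)e^{-\delta|j|}$. By (A3) the maximum is $e^{-o(N)}$. By maximality, $g_N(j_N+j)\le g_N(j_N)e^{\delta|j|}$ for all $j$. The first part therefore applies at the levels $h_N+j_N$, and it yields $g_N(j_N\pm1)/g_N(j_N)\to1$.

If $j_N\ne0$ for infinitely many $N$, one step towards $0$ would increase $g_N(j)e^{-\delta|j|}$ by a factor $e^\delta+o(1)$. This is impossible, so $j_N=0$ for large $N$. This proves (a) and (b), and then (c). ∎

Strict convexity of $F$ follows. Indeed, suppose that $E\in\partial F(b)\cap\partial F(b')$ with $b\ne b'$. By (c), the laws of $H-NE$ under $G_b$ and $G_{b'}$, suitably normalized, both converge to Lebesgue measure. But their ratio is proportional to $e^{(b-b')y}$, a contradiction.

Until the end of Section 5.3, $E,b,\alpha$ are as in Theorem 3.1. Put
$$\kappa=b-\beta_0=\alpha\beta_1,\qquad h_N=\beta_1^{-1}\log T_N,\qquad y=H-h_N,\qquad V=e^{\beta_1y},\qquad \omega=a_Ne^{-\kappa h_N}Z_b/Z_{\beta_0}.$$
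Then
$$\mu(\sigma)/\omega=e^{-\kappa y(\sigma)}G_b(\sigma)/a_N.\tag{5.2}$$
Moreover, $N^{-1}\log\omega\to-(\kappa E-F(b)+F(\beta_0))$. This limit is negative, because $b$ maximizes $b'\mapsto b'E-F(b')$ and $\beta_0$ does not.

By Proposition 5.2, for each $\delta>0$ and large $N$,
$$\mu\big(y\in[j,j+1)\big)\le\omega\,e^{-\kappa j+\delta|j|},\qquad j\in\mathbb Z.\tag{5.3}$$
Every subsequence has a further subsequence along which
$$\omega^{-1}\mu\big((y,\rho_\sigma)\in\cdot\,\big)\to\nu:=e^{-\kappa y}dy\otimes m(d\rho)\tag{5.4}$$
vaguely. Since $0<\kappa<\beta_1$, the bound (5.3) extends (5.4) to continuous functions bounded by $C\min(1,e^{\beta_1y})$.

**Proposition 5.3.** *There are $\eta>0$ and $C$ such that every $f:\Sigma\to[0,1]$ satisfies*
$$\mu\big(f^2\mathbf 1_{\{y\ge-\eta N\}}\big)\le C\mathcal E(f)+e^{-\eta N}\big(\mu(f^2)+\omega\big).$$

*Proof.* We use the ground state transform with an Agmon-type weight. Choose $M_0$ with $K/M_0^2<1/2$. Let $\zeta$ be even and continuous, with $\mathbf 1_{[-M_0,M_0]}\le\zeta\le\mathbf 1_{[-2M_0,2M_0]}$. The rates $c\zeta$ define a generator $\tilde{\mathcal L}$ reversible for $\mu$, with Dirichlet form $\tilde{\mathcal E}\le\mathcal E$. Put
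$$Q(\rho)=\int c(x)\zeta(x)(1-e^{\kappa x/2})\,\rho(dx).$$
This is a continuous function on $\mathcal K$. Since $c(x)e^{-\beta_0x/2}$ is even, for $\rho\in\mathcal K_b$ we have
$$Q(\rho)=\int c(x)e^{-\beta_0x/2}\zeta(x)\big(\cosh(\kappa x/2)-1\big)\,s_\rho(dx).$$
This is positive, because $\rho([-M_0,M_0])>1/2\ge\rho(\{0\})$. By compactness and Lemma 5.1, there are $q_1,\eta_1>0$ such that $\Gamma=\{\sigma:Q(\rho_\sigma)>q_1\}$ satisfies $G_b(\Gamma^c)\le e^{-\eta_1N}$.

For real $g,g'$ and positive $\phi,\phi'$ one has $(g-g')^2\ge(g^2/\phi-g'^2/\phi')(\phi-\phi')$. Summing over edges gives $\tilde{\mathcal E}(g)\ge\mu(-g^2\tilde{\mathcal L}\phi/\phi)$. For $\phi=e^{\kappa H/2}$ we have $-\tilde{\mathcal L}\phi/\phi=Q(\rho_\sigma)$, so
$$\tilde{\mathcal E}(g)\ge q_1\mu(g^2)-C\mu(g^2\mathbf 1_{\Gamma^c}).\tag{5.5}$$

Take $g=\vartheta f$, where $\vartheta=\min(1,e^{\varepsilon(y+\eta_2N)})$ and $\eta_2=\eta_1/(4\kappa)$. Whenever $|\Delta_i|\le2M_0$ we have $|\nabla_i\vartheta|\le(e^{2\varepsilon M_0}-1)\vartheta$. So for a small fixed $\varepsilon>0$,
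$$\tilde{\mathcal E}(g)\le2\mathcal E(f)+\tfrac12q_1\mu(g^2).$$
With (5.5) this gives $\mu(g^2)\le C\mathcal E(f)+C\mu(g^2\mathbf 1_{\Gamma^c})$. Splitting at $y=-2\eta_2N$ and using (5.2),
$$\mu(g^2\mathbf 1_{\Gamma^c})\le e^{-2\varepsilon\eta_2N}\mu(f^2)+\omega\,a_N^{-1}e^{2\kappa\eta_2N-\eta_1N}.$$
Since $a_N=e^{-o(N)}$ and $g=f$ on $\{y\ge-\eta_2N\}$, the claim holds for small $\eta$. ∎

We now cut the trajectory into blocks. Put $\ell=N+t_{\rm rel}=e^{o(N)}$. Let $0=\tau_0<\tau_1<\cdots$ be a Poisson process of rate $1/\ell$, independent of $Y$, and set
$$B_j=\int_{\tau_{j-1}}^{\tau_j}V(Y_s)\,ds,\qquad v_z(\sigma)=\mathbb E_\sigma\big(1-e^{-zB_1}\big),\qquad z>0 .$$
The chain $(Y_{\tau_j})$ has transition operator $\Pi=(1-\ell\mathcal L)^{-1}$. Its norm on the mean-zero functions in $L^2(\mu)$ is at most $1/2$.

**Proposition 5.4.** *Put $n=1/\mu(v_1)$ and $r_N=n\ell$. Then $r_N\omega$ is bounded away from $0$ and $\infty$, and*
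$$n\mu(v_z)\to z^\alpha\quad(z>0),\qquad n\mu(v_1^2)\to0,\qquad \mu\big(v_1^2\mathbf 1_{\{y\ge-\eta N\}}\big)\le C\omega.\tag{5.6}$$

*Proof.* By the Feynman–Kac formula, $(\ell^{-1}+zV-\mathcal L)v_z=zV$. Hence $v_z$ minimizes
$$\mathcal C_z(f)=\mathcal E(f)+\ell^{-1}\mu(f^2)+z\mu\big(V(1-f)^2\big).$$
Integrating the equation against $v_z$ and against $1$ shows that the minimum equals $z\mu(V(1-v_z))=\mu(v_z)/\ell$. This is a soft capacity, of the kind used in [8]. We find its limit by matching upper and lower bounds.

It suffices to work along a subsequence satisfying (5.4). For $[0,1]$-valued $\psi\in L^2(\nu)$ define
$$\mathcal C_z^\infty(\psi)=\int\nu(dy,d\rho)\Big[\int\rho(dx)\,k(x)\big(\psi(y+x,\rho)-\psi(y,\rho)\big)^2+ze^{\beta_1y}\big(1-\psi(y,\rho)\big)^2\Big],$$
and let $\mathcal C(z)$ be its infimum. Translating $y$ by $\beta_1^{-1}\log z$ shows that $\mathcal C(z)=z^\alpha\mathcal C(1)$.

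*Upper bound.* Call $\psi$ *regular* if it is continuous and, for some $M$, equals $0$ for $y\le-M$ and $1$ for $y\ge M$. For such $\psi$ take $f=\psi(y,\rho_\sigma)$. The integrand in (2.1) vanishes for $y<-M-1$. So (5.1), (5.4) and $\ell\to\infty$ give $\omega^{-1}\mathcal C_z(f)\to\mathcal C_z^\infty(\psi)<\infty$.

Regular functions have the same infimum $\mathcal C(z)$. Indeed, the first term of $\mathcal C_z^\infty$ is a bounded quadratic form on $L^2(\nu)$, because $k$ is bounded and vanishes on $[1,\infty)$. Resetting $\psi$ to $0$ on $\{y<-M\}$ and to $1$ on $\{y>M\}$ changes it by $o(1)$ in $L^2(\nu)$ as $M\to\infty$, and it increases the second term by at most $o(1)$. One then approximates by continuous functions on a compact set. Hence
$$\limsup\omega^{-1}\mathcal C_z(v_z)\le\mathcal C(z)<\infty.\tag{5.7}$$
In particular $\mathcal E(v_z)\le C\omega$ and $\mu(v_z^2)\le C\ell\omega$. Since $\ell=e^{o(N)}$, Proposition 5.3 gives
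$$\mu\big(v_z^2\mathbf 1_{\{y\ge-\eta N\}}\big)\le C\omega.\tag{5.8}$$

*Lower bound.* Write $v=v_z$. Along a further subsequence, the image of $\omega^{-1}v\mu$ under $(y,\rho_\sigma)$ converges vaguely to $\psi\nu$, with $0\le\psi\le1$. By (5.8) and the Cauchy–Schwarz inequality, $\psi\in L^2(\nu)$.

Let $g=g(y,x,\rho)$ be continuous with compact support. In (2.1) use
$$(\nabla_iv)^2\ge2\big(v(\sigma^i)-v(\sigma)\big)g-g^2,$$
with $g$ evaluated at $(y(\sigma),\Delta_i(\sigma),\rho_\sigma)$. After division by $\omega$, the terms containing $v(\sigma)g$ and $g^2$ converge directly. In the term containing $v(\sigma^i)g$, substitute $\sigma\to\sigma^i$ and use (5.1). Its limit, without the factor $2$, is
$$\int\nu(dy,d\rho)\,\psi(y,\rho)\int\rho(dx)\,e^{\beta_0x}k(-x)\,g(y+x,-x,\rho).$$
For $\rho\in\mathcal K_b$, the image of $\rho$ under $x\mapsto-x$ is $e^{bx}\rho(dx)$. After this reflection and a translation of $y$, the last expression becomes
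$$\int\nu(dy,d\rho)\int\rho(dx)\,k(x)\,\psi(y+x,\rho)\,g(y,x,\rho).$$
Taking the supremum over $g$ shows that $\liminf\omega^{-1}\mathcal E(v)$ is at least the first term of $\mathcal C_z^\infty(\psi)$. The inequality $(1-v)^2\ge2(1-v)g-g^2$ treats the second term in the same way. Thus
$$\liminf\omega^{-1}\big(\mathcal C_z(v)-\ell^{-1}\mu(v^2)\big)\ge\mathcal C(z).$$
Comparing with (5.7), we obtain
$$\frac{\mu(v_z)}{\ell\omega}\to z^\alpha\mathcal C(1),\qquad \frac{\mu(v_z^2)}{\ell\omega}\to0 .$$

It remains to check that $\mathcal C(1)>0$. Since $v_1^2+(1-v_1)^2\ge1/2$, Proposition 5.3 gives
$$\tfrac12\mu(0\le y<1)\le C\,\mathcal C_1(v_1)+o(\omega).$$
By (5.2) the left side is at least $e^{-\kappa}\omega/2$. All the assertions follow. ∎

### 5.2 Proof of Theorem 3.1(i)

Proposition 5.4 gives the stated growth rate of $r_N$. In particular, $n$ is exponentially large.

Put $w_\theta(\sigma)=\mathbb E_\sigma(1-e^{i\theta B_1})$, and let $\mathcal F_j$ be generated by the first $j$ blocks. Then
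$$\mathbb E\big(e^{i\theta B_j}\mid\mathcal F_{j-1}\big)=1-w_\theta(Y_{\tau_{j-1}}).$$
Since $|1-e^{i\theta x}|\le C_\theta(1-e^{-x})$ for $x\ge0$, we have $|w_\theta|\le C_\theta v_1$. So (5.6) gives
$$n\mu(|w_\theta|^2)\to0.\tag{5.9}$$
The first limit in (5.6) says that a sum of $\lfloor n\rfloor$ independent copies of $B_1$ converges in law to $S_\alpha(1)$. By [16, Section XVII.1, Theorem 1], this is equivalent to $n\mu(w_\theta)\to(-i\theta)^\alpha$ for all $\theta$.

For $0\le t<t'$, the spectral gap of $\Pi$ and (5.9) give
$$\operatorname{Var}\Big(\sum_{nt<j\le nt'}w_\theta(Y_{\tau_{j-1}})\Big)\le3\big(n(t'-t)+1\big)\mu(|w_\theta|^2)\to0 .$$
So this sum converges in probability to $(t'-t)(-i\theta)^\alpha$.

Fix $0=t_0<\dots<t_l$ and real $\theta_1,\dots,\theta_l$. Consider the array whose $j$-th entry is $\theta_iB_j$ for $nt_{i-1}<j\le nt_i$. We have just verified both hypotheses of Theorem A.1 for it. Therefore
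$$\sum_{j\le nt}B_j\to S_\alpha(t)\quad\text{in finite-dimensional distributions.}\tag{5.10}$$
The left side equals $T_N^{-1}A(\tau_{\lfloor nt\rfloor})$, and $\tau_{\lfloor nt\rfloor}/r_N\to t$ in probability. Since $A$ is increasing and $S_\alpha$ is stochastically continuous, (i) follows. ∎

### 5.3 Proof of Theorem 3.1(ii)

We have $bE-F(b)\ge-F(0)=0$. With $E'=F'_-(\beta)>E$,
$$bE-F(b)<bE'-F(b)\le\beta E'-F(\beta)\le\log2 .$$
The last inequality holds because $N(\beta F_N'(\beta)-F_N(\beta))$ is the relative entropy of $G_\beta$ with respect to $\pi$. So $q_0<1$ exists.

Fix $\bar t,M,s_0>0$, put $D=\{y\ge-M\}$, and consider only the blocks $j\le\bar tn$. Call block $j$ *deep* if $Y$ visits $D$ during it. For a deep block, let $e_j$ be the time of its first visit to $D$ and put $\zeta_j=Y_{e_j}$. Its *active interval* is $[e_j,\min(e_j+s_0,\tau_j)]$.

Let $B_j'$ be the integral of $V(Y_s)$ over the part of block $j$ after its active interval, with $B_j'=0$ if the block is not deep. By (2.2),
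$$\mathbb P(\text{block }j\text{ is deep},\ \zeta_j=\sigma)\le(1+\ell)\mu(\sigma),\qquad\sigma\in D.\tag{5.11}$$

**Lemma 5.5.** *Let $\varepsilon,\varepsilon'>0$ and $q'\in(q_0,1)$. As $N\to\infty$:*

**(a)** *$\limsup\mathbb E\int_0^{\tau_{\lfloor\bar tn\rfloor}}(V\mathbf 1_{D^c})(Y_s)\,ds\le C\bar t\,e^{-(\beta_1-\kappa)M/2}$.*

**(b)** *The probability that there are deep blocks $j,j'$ with $0<j'-j\le\varepsilon n$ has upper limit at most $C_M\bar t\varepsilon$.*

**(c)** *The probability that there are deep blocks $j,j'$ with $j'-j>\varepsilon n$ and $R(\zeta_j,\zeta_{j'})\ge q'$ tends to $0$.*

**(d)** *$\limsup\sum_j\mathbb E(1-e^{-B_j'})\le C_M\bar t\,s_0^{-1/4}$.*

**(e)** *The probability that some active interval contains more than $\varepsilon'N$ jumps of $Y$ tends to $0$.*

*Proof.* (a) The expectation is at most $\bar tr_N\mu(V\mathbf 1_{D^c})$. Apply (5.3).

(b) Start from a point of $D$. With probability at least $e^{-2}$, the first unit of time contains neither a downward jump nor the end of the block. So $v_1\ge1/C_M$ on $D$. By the strong Markov property, $g(\sigma)=\mathbb P_\sigma(\text{block 1 is deep})$ satisfies $g\le C_Mv_1$.

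By reversibility, blocks $j$ and $j+i$ are both deep with probability
$$\mu(g\,\Pi^{i-1}g)\le\mu(g)^2+2^{1-i}\mu(g^2).$$
Sum over $j\le\bar tn$ and $i\le\varepsilon n$, and use (5.6).

(c) By (A1), $\min\mu\ge e^{-CN^{3/2}}$. As $n$ is exponentially large, $\Pi^{i-1}(\sigma,\cdot)\le2\mu$ for all $i>\varepsilon n$. By (5.11), the probability in question is at most
$$C\bar t^{\,2}r_N^2\,\mu(D)\max_\sigma\mu\big(R(\sigma,\cdot)\ge q'\big).$$
Since $\mu(D)\le C_M\omega$, it suffices to show that the maximum is $o(\omega)$. For $\delta>0$, (5.3) gives $\mu(y>\delta N)=o(\omega)$. By the definition of $\omega$,
$$\mu\big(R(\sigma,\cdot)\ge q',\ y\le\delta N\big)\le\omega\exp\big(N[bE-F(b)-\mathcal I(q')+\beta_0\delta]+o(N)\big).$$
This is $o(\omega)$ for small $\delta$.

(d) By (5.11) and the lack of memory of the block length, the sum is at most $C\bar t\,\omega^{-1}\mu(\mathbf 1_DP_{s_0}v_1)$. Moreover,
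$$\mu(\mathbf 1_DP_{s_0}v_1)\le\|P_{s_0}\mathbf 1_D\|_2\,\|v_1\mathbf 1_{\{y\ge-\eta N\}}\|_2+\mathbb P\big(Y_0\in D,\ y(Y_{s_0})<-\eta N\big).$$
The last event requires at least $(\eta N-M)/\sqrt{KN}$ downward jumps in time $s_0$. Their rate is at most $1$, so its probability is $o(\mu(D))$.

Next let $f=P_{2s_0}\mathbf 1_D$. The spectral theorem gives $\mathcal E(f)\le\mu(D)/s_0$. By Proposition 5.3,
$$\|P_{s_0}\mathbf 1_D\|_2^4=\mu(\mathbf 1_Df)^2\le\mu(D)\,\mu(\mathbf 1_Df^2)\le\omega^2\big(C_M/s_0+o(1)\big).$$
The last bound in (5.6) completes the proof of (d).

(e) In a fixed interval of length $2s_0$, the number of jumps that do not increase $H$ is dominated by a Poisson variable of mean $2s_0$. By time reversal, so is the number of jumps that do not decrease $H$. The probability of more than $\varepsilon'N$ jumps is thus superexponentially small in $N$. Take a union bound over the intervals $[is_0,(i+2)s_0]$ that meet $[0,2\bar tr_N]$. ∎

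We now complete the proof of (ii). Let $j(t)=\min\{j:B_1+\dots+B_j>t\}$, and define $u(t)$ by $\int_0^{u(t)}V(Y_s)\,ds=t$. Then $X(tT_N)=Y_{u(t)}$, and $u(t)$ lies in block $j(t)$. By (5.10), $j(\cdot)/n\to\Theta$ in finite-dimensional distributions.

Choose $q'\in(q_0,q)$ and $\varepsilon'>0$ with $q'+4\varepsilon'<q<1-2\varepsilon'$. Fix $\delta>0$. We choose the remaining parameters in the order listed below, so that each of the four events has probability at least $1-\delta$ for large $N$.

1. By (2.3), take $\varepsilon_1\in(0,t)$ small and $\bar t$ large. Then, for any fixed $\varepsilon>0$, we have $j(t+s+\varepsilon_1)\le\bar tn$, and $j(t'+\varepsilon_1)-j(t'-\varepsilon_1)\le\varepsilon n$ for both $t'=t$ and $t'=t+s$.
2. By (a) and (d), take $M$ and then $s_0$ large. Then the integral of $V(Y_s)$ over the non-active times of the blocks $j\le\bar tn$ is less than $\varepsilon_1$.
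3. By (b), take $\varepsilon$ small. Then distinct deep blocks are more than $\varepsilon n$ apart.
4. The events in (c) and (e) do not occur.

Work on the intersection of these events, and let $t'\in\{t,t+s\}$. By event 2, each of the intervals $[u(t'-\varepsilon_1),u(t')]$ and $[u(t'),u(t'+\varepsilon_1)]$ contains an active time. By events 1 and 3, these two times belong to the same block. So $u(t')$ lies in the active interval of that block, and $X(t'T_N)$ differs from $\zeta_{j(t')}$ in at most $\varepsilon'N$ spins.

If $j(t+s)-j(t)\le\varepsilon n$, the two deep blocks coincide, and the overlap of $X(tT_N)$ and $X((t+s)T_N)$ is at least $1-2\varepsilon'>q$. Otherwise it is at most $q'+4\varepsilon'<q$. The probability in (ii) therefore differs by at most $4\delta$ from
$$\mathbb P\big(j(t+s)-j(t)\le\varepsilon n\big).$$
For all but countably many $\varepsilon$, this converges to $\mathbb P(\Theta(t+s)-\Theta(t)\le\varepsilon)$. Let $\varepsilon\to0$, then $\delta\to0$, and apply (2.3). ∎

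### 5.4 Proof of Theorem 3.2

(i) Choose $E'$ with $\gamma/\beta_1<E'<F'_-(\beta_0)$. Then $\mu(H\ge NE')\to1$. By reversibility, the total jump rate of $Y$ has $\mu$-mean at most $2$. So with probability tending to one, the jump rate of $X$ at its starting point is at most $Ne^{-\beta_1NE'}=o(1/T_N)$.

(ii) Put $E''=F'_+(\beta)$ and $\Phi=F(\beta)-F(\beta_0)\le\beta_1E''$. By strict convexity we can choose $\beta'>\beta$ and $E'\in\partial F(\beta')$ with $E''<E'<\gamma/\beta_1$. Let $D=\{H>NE'\}$. Chernoff's bound gives $G_\beta(D)\to0$ and $\mu(D)\le e^{-NI'+o(N)}$, where
$$I'=(\beta'-\beta_0)E'-F(\beta')+F(\beta_0)>\beta_1E'-\Phi .$$
Choose $\gamma'$ and $\lambda$ with $\beta_1E'<\gamma'<\min(\gamma,\Phi+I')$ and $\gamma'-\Phi<\lambda<I'$. Put $t=e^{\gamma'N}$ and $u=e^{\lambda N}$.

We first show that, with probability tending to one, $X$ avoids $D$ up to time $t$. By (2.2), $Y$ visits $D$ before time $u$ with probability at most $(1+u)\mu(D)\to0$. It remains to check that $A(u)\ge t$.

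Let $\Gamma=\{|H/N-E''|\le\delta\}$ with $\delta>0$ small. By (A3),
$$\mu(\Gamma)\ge\exp\big(N[\Phi-\beta_1(E''+\delta)]-o(N)\big).$$
The time spent by $Y$ in $\Gamma$ up to time $u$ has mean $u\mu(\Gamma)$, which is exponentially large, and variance at most $2t_{\rm rel}u\mu(\Gamma)$. So with probability tending to one,
$$A(u)\ge\exp\big(N[\lambda+\Phi-2\beta_1\delta]-o(N)\big)\ge t .$$

Now let $f_s$ be the density of the law of $X(s)$ with respect to $G_\beta$. The Dirichlet form of $X$ is $(Z_{\beta_0}/Z_\beta)\mathcal E$. The relative entropy is initially at most $CN^{3/2}$, and it decreases at rate at least $4(Z_{\beta_0}/Z_\beta)\mathcal E(\sqrt{f_s})$. Hence, for some $s\le t$,
$$\operatorname{Var}_\mu\sqrt{f_s}\le CN^{3/2}\,t_{\rm rel}\,Z_\beta/(tZ_{\beta_0}).$$
On $D^c$ we have $G_\beta\le e^{\beta_1NE'}(Z_{\beta_0}/Z_\beta)\mu$. With $\bar f=\mu(\sqrt{f_s})$, this gives
$$G_\beta\big((\sqrt{f_s}-\bar f)^2\mathbf 1_{D^c}\big)\le e^{N(\beta_1E'-\gamma')+o(N)}\to0 .$$
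Both $G_\beta(D^c)$ and $G_\beta(f_s\mathbf 1_{D^c})$ tend to $1$. So $\bar f\to1$ and $\sqrt{f_s}\to1$ in $L^2(G_\beta)$. The total variation distance to equilibrium is nonincreasing in time, and $s\le t\le T_N$. This proves (ii). ∎

## Appendix: The Principle of Conditioning

The Principle of Conditioning transfers limit theorems from independent to adapted summands by replacing expectations with conditional expectations; see Jakubowski [17]. We use the following form. It is the uncentred case of the new version proved in the Appendix of [15] (Theorem A.3 in the arXiv version).

**Theorem A.1** ([15]). *For each $N$, let $(X_{N,j})_{j\le k_N}$ be real random variables adapted to a filtration $(\mathcal F_{N,j})$. Put $\varphi_{N,j}(\theta)=\mathbb E(e^{i\theta X_{N,j}}\mid\mathcal F_{N,j-1})$. Suppose that, for every real $\theta$, in probability,*
$$\sum_{j\le k_N}|1-\varphi_{N,j}(\theta)|^2\to0,\qquad \sum_{j\le k_N}\big(\varphi_{N,j}(\theta)-1\big)\to\Phi(\theta),$$
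*where $\Phi(\theta)$ is a constant. Then $\mathbb E\exp\big(i\theta\sum_{j\le k_N}X_{N,j}\big)\to e^{\Phi(\theta)}$.*

Section 5.2 follows the scheme of [15]. An $L^2$ bound on the conditional characteristic function gives the first hypothesis, and the same bound together with the spectral gap gives the second. Here that bound is (5.9). It was obtained without hypercontractivity or uniform integrability of the transition operator, which is why $Y$ may be in a low-temperature phase in Corollary 3.4.
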